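\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Semi-infinite $q$-bosons]
{An elementary diagonalization\\ of the semi-infinite $q$-boson system}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Van Diejen and Emsiz diagonalized the $q$-boson hamiltonian on the half-lattice, with a two-parameter boundary interaction, by means of the Hall-Littlewood functions of type $BC$. We give a short self-contained proof of their theorem. When one spectral variable tends to infinity, the wave function reduces to a creation operator applied to the wave function with one particle less. This limit yields the orthogonality and the norms by Cauchy's formula, and the completeness by counting dimensions. The factorized scattering matrix is recovered as a consequence.
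\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
The $q$-boson model \cite{bik} describes interacting particles hopping on a one-dimensional lattice, and it is solved by Hall-Littlewood functions \cite{tsi,kor,de:infinite}. In \cite[Thm.~4.1]{de:semi}, van Diejen and Emsiz found its spectral decomposition on the nonnegative integers, in the presence of a two-parameter interaction at the origin. Their proof imports two results. The first is a Pieri formula, obtained by degenerating one for the Macdonald-Koornwinder polynomials \cite{die:properties} (cf.\ \cite{dez} for a later approach, on the finite lattice, through double affine Hecke algebras). The second is Macdonald's theorem that the Hall-Littlewood functions of type $BC$ form an orthogonal basis with explicit norms \cite[\S 10]{mac:orthogonal}, which also serves as input for the recent work \cite{die:onshell}. That theorem rests on triangularity in the dominance order and on the Poincar\'e series of stabilizer subgroups \cite{mac:poincare}. A direct proof by Venkateswaran \cite{ven:bc}, valid for a larger family, combines triangularity, a constant term evaluation, and a term by term integration.

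The aim of this note is to prove the diagonalization theorem from the definitions. Specifically, the eigenvalue equation is checked by cancelling plane waves in pairs, and everything else is drawn from a single limit in one variable (Proposition \ref{creation:prp}). Inserted in Cauchy's formula, this limit expresses the Gram matrix for $n$ particles through the one for $n-1$ particles, so that the orthogonality and the norms come out together. It also bounds the degrees of the wave functions, which turns completeness into a dimension count. No Macdonald-Koornwinder theory, Hecke algebra, triangularity, Poincar\'e series, or separate constant term identity is needed. The whole proof consists of Sections \ref{sec3} and \ref{sec4} and a few lines in Appendix \ref{appA}.

Several of the devices used are known. The cancellation in pairs is the usual coordinate Bethe Ansatz \cite{die:plancherel,bcps}, or equivalently the simplest straightening rule for Hall-Littlewood functions \cite[Ch.~III.2]{mac:symmetric}. The unfolding of the inner product to the torus is as in \cite{mac:orthogonal}. Closest to our argument is the work of Venkateswaran \cite[Sec.~3]{ven:vanishing}, \cite[Sec.~2]{ven:bc}, who integrates out one variable at a time in each separate plane wave term, and who meets the geometric sums of Proposition \ref{creation:prp} when computing the leading monomial. The simplification here comes from treating the entire wave function as a polynomial in one variable, so that one computation does all of these jobs.

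In Section \ref{sec5}, which is not needed for the diagonalization, we also deduce the scattering theorem \cite[Thm.~5.1]{de:semi}. It was originally obtained from the general theory in \cite{rui,die:scattering}.

\section{The $q$-boson hamiltonian}\label{sec2}
We recall the model of \cite{de:semi}. A configuration of $n$ particles on $\mathbb{N}:=\{0,1,2,\ldots\}$ is an element of
\begin{equation*}
\Lambda_n:=\{\lambda\in\mathbb{N}^n\mid \lambda_1\geq\cdots\geq\lambda_n\},
\end{equation*}
and $\Lambda_0$ consists of the empty configuration. Let $m_l(\lambda)$ be the number of parts of $\lambda$ equal to $l$, and call the site $l$ occupied if $m_l(\lambda)>0$. Fix real parameters $q,a,c$, and write $[m]:=1+q+\cdots+q^{m-1}$ (with $[0]=0$, and $q^0=1$ for all $q$). To an occupied site we attach the weight
\begin{equation}\label{gamma}
\gamma_l(\lambda):=\begin{cases}
[m_l(\lambda)]&\text{if}\ l>0,\\
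[m_0(\lambda)](1-cq^{m_0(\lambda)-1})&\text{if}\ l=0.
\end{cases}
\end{equation}
If $\beta_l^*\lambda$ and $\beta_l\lambda$ denote the results of adding and removing a part $l$, then the annihilation and creation operators act on functions of configurations by
\begin{equation*}
(\beta_lf)(\lambda):=f(\beta_l^*\lambda),\qquad
(\beta_l^*f)(\lambda):=\begin{cases}
\gamma_l(\lambda)f(\beta_l\lambda)&\text{if}\ m_l(\lambda)>0,\\
0&\text{otherwise}.
\end{cases}
\end{equation*}
With $[N_0]$ denoting multiplication by $[m_0(\lambda)]$, the hamiltonian is
\begin{equation}\label{qbH}
\mathrm{H}_q:=a[N_0]+\sum_{l\in\mathbb{N}}(\beta_{l+1}\beta_l^*+\beta_{l+1}^*\beta_l).
\end{equation}

For an occupied site $l$, let $j_l$ and $k_l$ be the first and the last index $j$ with $\lambda_j=l$. Moving a particle from $l$ to $l+1$ turns $\lambda$ into $\lambda+e_{j_l}$, and moving it to $l-1$ gives $\lambda-e_{k_l}$, where $e_1,\ldots,e_n$ is the standard basis of $\mathbb{Z}^n$. For $f:\Lambda_n\to\mathbb{C}$ the definition \eqref{qbH} thus reads
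\begin{equation}\label{Hn}
(\mathrm{H}_qf)(\lambda)=a[m_0(\lambda)]f(\lambda)
+\sum_{l\geq 0}\gamma_l(\lambda)f(\lambda+e_{j_l})
+\sum_{l\geq 1}[m_l(\lambda)]f(\lambda-e_{k_l}),
\end{equation}
both sums being over the occupied sites.

\section{The eigenfunctions and their leading coefficients}\label{sec3}
Let $W$ be the group of signed permutations. It acts linearly on $\xi\in\mathbb{R}^n$, and on $x\in(\mathbb{C}^*)^n$ by permuting and inverting the coordinates. For any $\lambda\in\mathbb{Z}^n$ we write $x^\lambda:=x_1^{\lambda_1}\cdots x_n^{\lambda_n}$ and set
\begin{subequations}
\begin{equation}\label{HL}
R_\lambda(x):=\sum_{w\in W}C(wx)(wx)^\lambda,\qquad
C(x):=\prod_{1\leq j\leq n}u(x_j)\prod_{1\leq j<k\leq n}v(x_j,x_k),
\end{equation}
where
\begin{equation}\label{uv}
u(s):=\frac{s^2-as+c}{s^2-1},\qquad
v(s,z):=\frac{(s-qz)(sz-q)}{(s-z)(sz-1)}=v(s,z^{-1}).
\end{equation}
\end{subequations}
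For $n=0$ both $R_\lambda$ and $C$ equal $1$. The poles of the summands cancel: $R_\lambda$ is a symmetric polynomial with real coefficients in the variables $y_j:=x_j+x_j^{-1}$ (see Appendix \ref{appA}). The wave function of \cite{de:semi} is the real-valued function
\begin{equation*}
\phi_\xi(\lambda):=R_\lambda(e^{i\xi}),\qquad e^{i\xi}:=(e^{i\xi_1},\ldots,e^{i\xi_n}),
\end{equation*}
with $\lambda\in\Lambda_n$ and $\xi$ in the alcove $A:=\{\xi\in\mathbb{R}^n\mid\pi>\xi_1>\cdots>\xi_n>0\}$.

\begin{proposition}[Eigenvalue equation]\label{ev:prp}
For $\xi\in A$ one has that
\begin{equation*}
\mathrm{H}_q\phi_\xi=E_n(\xi)\phi_\xi,\qquad E_n(\xi):=2\cos\xi_1+\cdots+2\cos\xi_n.
\end{equation*}
\end{proposition}

\begin{proof}
We first check that for $\lambda\in\mathbb{Z}^n$
\begin{subequations}
\begin{align}
R_{\lambda+e_{j+1}}&=qR_{\lambda+e_j},\quad R_{\lambda-e_j}=qR_{\lambda-e_{j+1}}&&\text{if}\ \lambda_j=\lambda_{j+1},\label{bulk}\\
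R_{\lambda-e_n}&=aR_\lambda-cR_{\lambda+e_n}&&\text{if}\ \lambda_n=0.\label{wall}
\end{align}
\end{subequations}
The transposition $x_j\leftrightarrow x_{j+1}$ changes the sign of $(x_{j+1}-qx_j)v(x_j,x_{j+1})$ and permutes the other factors of $C$. For $\lambda_j=\lambda_{j+1}$ it therefore changes the sign of $(x_{j+1}-qx_j)C(x)x^\lambda$, so the sum of this function over $W$ vanishes. This is the first relation in Eq. \eqref{bulk}, and the second is the first one at $\lambda-e_j-e_{j+1}$. Likewise, the inversion $x_n\to x_n^{-1}$ changes the sign of $(x_n^{-1}-a+cx_n)u(x_n)$ and fixes the other factors of $C$, which gives Eq. \eqref{wall}.

Now let $\lambda\in\Lambda_n$. Since $y_1+\cdots+y_n$ is $W$-invariant,
\begin{equation*}
(y_1+\cdots+y_n)R_\lambda=\sum_{1\leq j\leq n}(R_{\lambda+e_j}+R_{\lambda-e_j}).
\end{equation*}
By Eq. \eqref{bulk}, the $m=m_l(\lambda)$ indices $j_l\leq j\leq k_l$ of an occupied site $l$ contribute $[m](R_{\lambda+e_{j_l}}+R_{\lambda-e_{k_l}})$ to this sum. For $l=0$ we have $k_0=n$, and $R_{\lambda-e_n}=aR_\lambda-cq^{m-1}R_{\lambda+e_{j_0}}$ by Eqs. \eqref{wall} and \eqref{bulk}. At $x=e^{i\xi}$ the total is the right-hand side of Eq. \eqref{Hn} for $f=\phi_\xi$.
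\end{proof}

The next formula says that the leading coefficient in the first spectral variable is produced by the creation operator $\beta^*_{\lambda_1}$. From here on, a prime on a vector indicates that its first coordinate has been deleted.

\begin{proposition}[Creation formula]\label{creation:prp}
For $n\geq 1$, $\lambda\in\Lambda_n$ and generic $x'$,
\begin{equation}\label{creation}
\lim_{x_1\to\infty}x_1^{-\lambda_1}R_\lambda(x)=\gamma_{\lambda_1}(\lambda)R_{\lambda'}(x').
\end{equation}
In particular, $R_\lambda$ has degree at most $\lambda_1$ in each of the variables $y_j$.
\end{proposition}

\begin{proof}
From Eq. \eqref{uv} we read off that
\begin{equation*}
u(\infty)=v(\infty,z)=1,\quad u(0)=-c,\quad v(0,z)=q^2,\quad v(s,0)=v(s,\infty)=q.
\end{equation*}
Each vector $wx$ arises in exactly one way by inserting $x_1^\epsilon$, $\epsilon=\pm1$, at some position $j$ into a signed permutation $\tilde{w}x'$ of $x'$. As $j-1$ entries precede the inserted one and $n-j$ follow it,
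\begin{equation*}
\lim_{x_1\to\infty}C(wx)=C(\tilde{w}x')\times\begin{cases}
q^{j-1}&\text{if}\ \epsilon=1,\\
-cq^{j-1}q^{2(n-j)}&\text{if}\ \epsilon=-1.
\end{cases}
\end{equation*}
The exponent of $x_1$ in $x_1^{-\lambda_1}(wx)^\lambda$ is $\epsilon\lambda_j-\lambda_1\leq 0$. Hence only the terms with $\epsilon\lambda_j=\lambda_1$ survive, and for these $x_1^{-\lambda_1}(wx)^\lambda=(\tilde{w}x')^{\lambda'}$. The sum over $\tilde{w}$ gives $R_{\lambda'}(x')$, and it remains to sum over $j$ and $\epsilon$. If $\lambda_1>0$, then $\epsilon=1$ and $j\leq m_{\lambda_1}(\lambda)$, which gives $[m_{\lambda_1}(\lambda)]$. If $\lambda_1=0$, then all $j$ and both signs occur, which gives $[n]-cq^{n-1}[n]$. In both cases this is $\gamma_{\lambda_1}(\lambda)$ \eqref{gamma}. The degree bound follows because $y_1/x_1\to1$ and $R_\lambda$ is symmetric.
\end{proof}

\section{Diagonalization}\label{sec4}
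In this section and the next, the real parameters satisfy
\begin{equation}\label{domain}
|q|<1,\qquad s^2-as+c=(s-r_1)(s-r_2)\quad\text{with}\ |r_1|,|r_2|<1.
\end{equation}
This contains the domain of \cite{de:semi}, where moreover $q\neq0$ and $r_1,r_2$ are real. We consider the weights
\begin{equation*}
\mathcal{N}(\lambda):=\prod_{0\leq k<m_0(\lambda)}(1-cq^k)\prod_{l\in\mathbb{N}}[m_l(\lambda)]!,\qquad
\Delta(\xi):=|C(e^{i\xi})|^{-2},
\end{equation*}
where $[m]!:=[1][2]\cdots[m]$. The first is positive and obeys
\begin{equation}\label{Nrec}
\mathcal{N}(\lambda)=\gamma_{\lambda_1}(\lambda)\mathcal{N}(\lambda').
\end{equation}
The second is bounded on $\mathbb{R}^n$ and positive on $A$. It is also $W$-invariant, since for $|s|=|z|=1$ the moduli $|u(s)|$ and $|v(s,z)|$ do not change when arguments are inverted or interchanged. The inner products of $\ell^2(\Lambda_n,\mathcal{N}^{-1})$ and $L^2(A,\Delta\mathrm{d}\xi)$ are
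\begin{equation*}
\langle f,g\rangle_n:=\sum_{\lambda\in\Lambda_n}\frac{f(\lambda)\overline{g(\lambda)}}{\mathcal{N}(\lambda)},\qquad
\langle\hat{f},\hat{g}\rangle_\Delta:=\frac{1}{(2\pi)^n}\int_A\hat{f}(\xi)\overline{\hat{g}(\xi)}\Delta(\xi)\mathrm{d}\xi,
\end{equation*}
and $\phi(\lambda)$ stands for the function $\xi\mapsto\phi_\xi(\lambda)$.

\begin{proposition}[Orthogonal basis]\label{basis:prp}
The functions $\phi(\lambda)$, $\lambda\in\Lambda_n$, form an orthogonal basis of $L^2(A,\Delta\mathrm{d}\xi)$, and $\langle\phi(\lambda),\phi(\lambda)\rangle_\Delta=\mathcal{N}(\lambda)$.
\end{proposition}

\begin{proof}
Let $G_n(\lambda,\mu):=\langle\phi(\lambda),\phi(\mu)\rangle_\Delta$, with $G_0:=1$. Expand $\overline{\phi(\mu)}$ by Eq. \eqref{HL}. Since $R_\lambda$ and $\Delta$ are $W$-invariant, and the alcoves $wA$ tile $[-\pi,\pi]^n$ up to a null set, we get
\begin{equation}\label{unfold}
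G_n(\lambda,\mu)=\frac{1}{(2\pi)^n}\int_{[-\pi,\pi]^n}\frac{x^{-\mu}R_\lambda(x)}{C(x)}\,\mathrm{d}\xi\qquad(x=e^{i\xi}).
\end{equation}
The matrix $G_n$ is symmetric, so we may assume that $\lambda_1\leq\mu_1$. Fix a generic $x'$ with all $|x_k|=1$. The integrand is $(x')^{-\mu'}/C(x')$ times
\begin{equation*}
\frac{x_1^{-\mu_1}R_\lambda(x)}{u(x_1)\prod_{k>1}v(x_1,x_k)}.
\end{equation*}
The finite poles of this rational function of $x_1$ are among $0$, $r_1$, $r_2$ and $qx_k^{\pm1}$, so they lie inside the unit circle. By Cauchy's formula, its mean over that circle is its value at infinity, which by Eq. \eqref{creation} is $\delta_{\lambda_1,\mu_1}\gamma_{\lambda_1}(\lambda)R_{\lambda'}(x')$. The remaining integral is of the form \eqref{unfold} in $n-1$ variables, whence
\begin{equation*}
G_n(\lambda,\mu)=\delta_{\lambda_1,\mu_1}\gamma_{\lambda_1}(\lambda)\,G_{n-1}(\lambda',\mu').
\end{equation*}
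By induction and Eq. \eqref{Nrec}, $G_n(\lambda,\mu)=\delta_{\lambda,\mu}\mathcal{N}(\lambda)$.

For the completeness, consider the space of symmetric polynomials in $y_1,\ldots,y_n$ of degree at most $L$ in each variable. Its monomial basis is indexed by the $\lambda\in\Lambda_n$ with $\lambda_1\leq L$. The $R_\lambda$ with these same labels lie in this space by Proposition \ref{creation:prp}, and they are linearly independent by the orthogonality, so they span it. Hence the span of all $\phi(\lambda)$ is the algebra of symmetric polynomials in $\cos\xi_1,\ldots,\cos\xi_n$. This algebra separates the points of the closure of $A$, so it is dense by the Stone-Weierstrass theorem.
\end{proof}

We arrive at the theorem of van Diejen and Emsiz.

\begin{theorem}[Diagonalization]\label{diagonal:thm}
Let $n\geq1$, and let the parameters satisfy Eq. \eqref{domain}. The $L^2$-convergent series
\begin{subequations}
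\begin{equation}\label{ft1}
(\boldsymbol{F_q}f)(\xi):=\sum_{\lambda\in\Lambda_n}f(\lambda)\overline{\phi_\xi(\lambda)}\mathcal{N}(\lambda)^{-1}
\end{equation}
defines a unitary map from $\ell^2(\Lambda_n,\mathcal{N}^{-1})$ onto $L^2(A,\Delta\mathrm{d}\xi)$, with inverse
\begin{equation}\label{ft2}
(\boldsymbol{F_q}^{-1}\hat{f})(\lambda)=\frac{1}{(2\pi)^n}\int_A\hat{f}(\xi)\phi_\xi(\lambda)\Delta(\xi)\mathrm{d}\xi.
\end{equation}
\end{subequations}
The hamiltonian $\mathrm{H}_q$ \eqref{qbH} preserves $\ell^2(\Lambda_n,\mathcal{N}^{-1})$, and on this space
\begin{equation}\label{sd}
\mathrm{H}_q=\boldsymbol{F_q}^{-1}\circ\hat{E}\circ\boldsymbol{F_q},
\end{equation}
where $\hat{E}$ is multiplication by $E_n(\xi)$. In particular, it is bounded and self-adjoint there, with purely absolutely continuous spectrum $[-2n,2n]$.
\end{theorem}

\begin{proof}
As $\phi(\lambda)$ is real, Eqs. \eqref{ft1} and \eqref{ft2} are the expansion in the orthogonal basis of Proposition \ref{basis:prp} and the formula for its coefficients. The unitarity is Parseval's identity. The sums in Eq. \eqref{Hn} are finite, so $\mathrm{H}_q$ may be applied under the integral sign in Eq. \eqref{ft2}. Proposition \ref{ev:prp} then gives $\mathrm{H}_q\boldsymbol{F_q}^{-1}\hat{f}=\boldsymbol{F_q}^{-1}\hat{E}\hat{f}$ for every $\hat{f}\in L^2(A,\Delta\mathrm{d}\xi)$, which is Eq. \eqref{sd}. Finally, $E_n$ maps $A$ onto $(-2n,2n)$ and has no critical points in $A$. The preimage of a null set is therefore a null set, so the spectral projection of $\hat{E}$ onto any Borel null set vanishes.
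\end{proof}

\section{Factorized scattering}\label{sec5}
Let $H:=\mathcal{N}^{-1/2}\mathrm{H}_q\mathcal{N}^{1/2}$, acting in the unweighted space $\ell^2(\Lambda_n)$. Its specialization at $q=a=c=0$ is the hamiltonian $H_0$ of impenetrable bosons. We use the factorization $C(x)=x^\rho B(x)/D(x)$ of Eq. \eqref{CBD}, in which $\rho=(n,\ldots,2,1)$, and put $\hat{\mathcal{S}}(\xi)^{1/2}:=B(e^{i\xi})/|B(e^{i\xi})|$. The square of this phase is
\begin{equation*}
\hat{\mathcal{S}}(\xi)=\prod_{j<k}\frac{1-qe^{-i(\xi_j-\xi_k)}}{1-qe^{i(\xi_j-\xi_k)}}\,\frac{1-qe^{-i(\xi_j+\xi_k)}}{1-qe^{i(\xi_j+\xi_k)}}
\prod_{j}\frac{1-ae^{-i\xi_j}+ce^{-2i\xi_j}}{1-ae^{i\xi_j}+ce^{2i\xi_j}}.
\end{equation*}
Since $D(wx)=\det(w)D(x)$, and $D(e^{i\xi})=i^{n^2}|D(e^{i\xi})|$ for $\xi\in A$, the normalized wave function $\Psi_\xi(\lambda):=i^{n^2}\Delta(\xi)^{1/2}\mathcal{N}(\lambda)^{-1/2}\phi_\xi(\lambda)$ takes the form
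\begin{equation}\label{Psi}
\Psi_\xi(\lambda)=\mathcal{N}(\lambda)^{-1/2}\sum_{w\in W}\det(w)\hat{\mathcal{S}}(w\xi)^{1/2}e^{i\langle\rho+\lambda,w\xi\rangle}.
\end{equation}
By Theorem \ref{diagonal:thm}, $H=\boldsymbol{F}^{-1}\hat{E}\boldsymbol{F}$, where $\boldsymbol{F}^{-1}$ is the unitary operator from $L^2(A,(2\pi)^{-n}\mathrm{d}\xi)$ onto $\ell^2(\Lambda_n)$ with kernel $\Psi_\xi(\lambda)$. We write $\boldsymbol{F_0}$ for the transform belonging to $H_0$.

Let $K:=\{p\in\mathbb{R}^n\mid p_1\geq\cdots\geq p_n\geq0\}$. For almost every $\xi$, the components $-2\sin\xi_j$ of $\nabla E_n(\xi)$ are nonzero and have distinct absolute values. The orbit $W\xi$ then contains exactly one point $\xi^+$ with $\nabla E_n(\xi^+)\in K$. Let $\hat{\mathcal{S}}$ and $\hat{\mathcal{S}}^{\pm1/2}$ be the unitary operators of multiplication by $\hat{\mathcal{S}}(\xi^+)$ and $\hat{\mathcal{S}}(\xi^+)^{\pm1/2}$. We compare wave packets as in \cite{rui,die:scattering}, but replace the stationary phase estimates by the familiar weak limit for the asymptotic velocity (cf.\ e.g.\ \cite{gjs}).

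\begin{theorem}[Wave and scattering operators]\label{scattering:thm}
In the strong operator topology of $\ell^2(\Lambda_n)$,
\begin{equation*}
\Omega^\pm:=\lim_{t\to\pm\infty}e^{itH}e^{-itH_0}=\boldsymbol{F}^{-1}\circ\hat{\mathcal{S}}^{\mp1/2}\circ\boldsymbol{F_0}.
\end{equation*}
The wave operators are thus unitary, and $(\Omega^+)^{-1}\Omega^-=\boldsymbol{F_0}^{-1}\circ\hat{\mathcal{S}}\circ\boldsymbol{F_0}$.
\end{theorem}

\begin{proof}
Let $\mathrm{d}\omega$ be the normalized Haar measure of $\mathbb{T}:=\mathbb{R}^n/2\pi\mathbb{Z}^n$. For $g\in L^2(\mathbb{T})$ and $\nu\in\mathbb{Z}^n$, put $g_t(\nu):=\int_{\mathbb{T}}g(\xi)e^{i\langle\nu,\xi\rangle-itE_n(\xi)}\mathrm{d}\omega$. Parseval's identity gives, for $k\in\mathbb{R}^n$,
\begin{equation*}
\sum_{\nu\in\mathbb{Z}^n}|g_t(\nu)|^2e^{i\langle k,\nu/t\rangle}
=\int_{\mathbb{T}}g(\xi-k/t)\overline{g(\xi)}e^{it(E_n(\xi)-E_n(\xi-k/t))}\mathrm{d}\omega.
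\end{equation*}
Translations are continuous in $L^2(\mathbb{T})$, so this tends to $\int_{\mathbb{T}}|g|^2e^{i\langle k,\nabla E_n\rangle}\mathrm{d}\omega$ as $|t|\to\infty$. By L\'evy's continuity theorem, the measure with masses $|g_t(\nu)|^2$ at the points $\nu/t$ converges weakly to the image of $|g|^2\mathrm{d}\omega$ under $\nabla E_n$. For closed $Z\subset\mathbb{R}^n$ it follows that
\begin{equation}\label{escape}
\lim_{|t|\to\infty}\sum_{\nu/t\in Z}|g_t(\nu)|^2=0\qquad\text{if}\ g=0\ \text{a.e.\ on}\ (\nabla E_n)^{-1}(Z).
\end{equation}

Extend a square integrable $\hat{f}$ from $A$ to $\mathbb{T}$ by $\hat{f}(w\xi)=\det(w)\hat{f}(\xi)$, and set
\begin{equation*}
g(\xi):=e^{i\langle\rho,\xi\rangle}\hat{f}(\xi),\qquad
h(\xi):=\hat{\mathcal{S}}(\xi)^{1/2}\hat{\mathcal{S}}(\xi^+)^{\mp1/2}g(\xi).
\end{equation*}
By Eq. \eqref{Psi}, one has on $\Lambda_n$ that
\begin{equation*}
e^{-itH}\boldsymbol{F}^{-1}\hat{\mathcal{S}}^{\mp1/2}\hat{f}-e^{-itH_0}\boldsymbol{F_0}^{-1}\hat{f}
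=(h-g)_t+(\mathcal{N}^{-1/2}-1)h_t.
\end{equation*}
As $e^{itH}$ is unitary, it suffices to show that both terms on the right tend to zero in $\ell^2(\Lambda_n)$ for $t\to\pm\infty$. Where $\nabla E_n(\xi)\in\pm K$ we have $\xi^+=\pm\xi$, and hence $h=g$, because $\hat{\mathcal{S}}(-\xi)^{1/2}=\hat{\mathcal{S}}(\xi)^{-1/2}$. Since $\Lambda_n\subset K$, Eq. \eqref{escape} with $Z=\pm K$ disposes of the first term. The factor $\mathcal{N}^{-1/2}-1$ takes finitely many values and vanishes off the boundary $\partial K$. The set $(\nabla E_n)^{-1}(\pm\partial K)$ is null, so Eq. \eqref{escape} with $Z=\pm\partial K$ disposes of the second term.
\end{proof}

\begin{remark}
The arXiv version of \cite{de:semi} has $\rho=(n-1,\ldots,1,0)$ in Eq. \eqref{Psi}. This misprint affects neither theorem. It is visible for $n=1$ and $a=c=0$, where $\phi_\xi(\lambda)=\sin((\lambda+1)\xi)/\sin\xi$.
\end{remark}

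\appendix

\section{Polynomiality of the Hall-Littlewood function}\label{appA}
We include the classical argument showing that $R_\lambda$ \eqref{HL} is a real symmetric polynomial in $y_1,\ldots,y_n$. Since $(1-x_j^{-1}x_k)(1-x_j^{-1}x_k^{-1})=x_j^{-1}(y_j-y_k)$, one has that
\begin{equation}\label{CBD}
C(x)=x^\rho B(x)/D(x),\qquad\rho:=(n,\ldots,2,1),
\end{equation}
where
\begin{align*}
B(x)&:=\prod_j(1-ax_j^{-1}+cx_j^{-2})\prod_{j<k}(1-qx_j^{-1}x_k)(1-qx_j^{-1}x_k^{-1}),\\
D(x)&:=\prod_j(x_j-x_j^{-1})\prod_{j<k}(y_j-y_k).
\end{align*}
Thus $C(x)x^\lambda$ is a real linear combination of terms $x^\nu/D(x)$ with $\nu\in\mathbb{Z}^n$. Summing such a term over all inversions of the variables gives
\begin{equation*}
\prod_j\frac{x_j^{\nu_j}-x_j^{-\nu_j}}{x_j-x_j^{-1}}\Big/\prod_{j<k}(y_j-y_k),
\end{equation*}
whose numerator is a real polynomial in the $y_j$ (a product of Chebyshev polynomials). The sum over all permutations antisymmetrizes this numerator. The result is divisible by the Vandermonde denominator, and the quotient is symmetric.

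\end{document}
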